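\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bz}{{\bf z}}
\newcommand{\sm}{\setminus}
\newcommand{\End}{{\rm End}}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par}

\begin{document}

\begin{center}
{\Large\bf R-matrix identities with unequal numbers of variables}

\vspace{3mm}

{\Large\bf and kernel functions for anisotropic}

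\vspace{3mm}

{\Large\bf spin Ruijsenaars-Macdonald operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We prove a family of $R$-matrix identities in two groups of variables whose sizes may differ.
The identities hold for every unitary skew-symmetric solution of the associative Yang-Baxter equation.
For the elliptic Baxter-Belavin $R$-matrix and groups of equal size they reduce to the identities of
Matushko and Zotov. We also construct the kernel functions which those authors asked for. For any number
of particles and any ${\rm GL}_M$, an explicit convergent series gives matrix-valued meromorphic functions
satisfying the kernel identity for all elliptic anisotropic spin Ruijsenaars-Macdonald operators.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The elliptic Ruijsenaars-Macdonald operators \cite{Ruij} are
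\begin{equation}\label{Dscalar}
D_k({\bf x})=\sum_{|I|=k}\ \prod_{i\in I,\ j\notin I}\phi(x_j-x_i)\ p_I\,,\qquad k=1,\dots,N\,.
\end{equation}
Here $I\subset\{1,\dots,N\}$, the function $\phi(z)=\phi(\hbar,z)$ is given by (\ref{Kron}), and $p_I$ subtracts
$\eta$ from each $x_i$ with $i\in I$. Ruijsenaars \cite{Ruij2006} found a function $\Psi({\bf x},{\bf y})$, built from
elliptic gamma functions, which satisfies the kernel identity
\begin{equation}\label{kscalar}
D_k({\bf x})\Psi=D_k(-{\bf y})\Psi\,.
\end{equation}
Behind it lies a relation between two groups of $N$ variables, which also appears in the work of Kajihara and Noumi \cite{KN}:
\begin{equation}\label{idscalar}
\sum_{|I|=k}\ \prod_{i\in I,\ l\notin I}\phi(x_i-x_l)\prod_{i\in I}\prod_{j=1}^N\phi(y_j-x_i)=
\sum_{|J|=k}\ \prod_{j\in J,\ l\notin J}\phi(y_l-y_j)\prod_{j\in J}\prod_{i=1}^N\phi(y_j-x_i)\,.
\end{equation}
Scalar relations with groups of different sizes are known as well, see \cite{KN,Ros,MO}.

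Matushko and Zotov \cite{MZ1} constructed commuting spin versions $\mD_k$ of (\ref{Dscalar}) from the elliptic
${\rm GL}_M$ $R$-matrix \cite{Baxter,Belavin}. In \cite{MZ} they showed that (\ref{idscalar}) remains true when
$\phi$ is replaced by this $R$-matrix and the factors are suitably ordered. Their theorem is the starting point of the present paper.
It concerns groups of equal size. For $k=1$ it was deduced from the associative Yang-Baxter equation (AYBE), while for $k>1$ the
proof relies on the poles and quasi-periodicity of the elliptic $R$-matrix. Extensions to degenerations of this $R$-matrix were
announced in \cite{MZ}, and groups of unequal size were proposed for those degenerations which have a limit at infinity.
The construction of a kernel function for $\mD_k$ was left open. We are not aware of a later solution of this problem.

\paragraph{Purpose of the paper} is to remove the restrictions on the $R$-matrix and on the sizes of the groups, and to construct
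the kernel function. Let $X$, $Y$, $B$ be disjoint lists of $n$, $m$, $k$ indices, and let $U=(n-m)\hbar$.
Theorem \ref{th1} states that for $n-m\notin\{0,\dots,k-1\}$
\begin{equation}\label{main}
\sum_{\substack{I\subset X\\ |I|=k}}\big[X\sm I,I;\ R_{Y|I}K^U_{B|I}\big]_X=
\sum_{\substack{B=D\sqcup C,\ Y=J\sqcup L\\ |J|=|C|}}
\Big[D,C;\ \big[J,L;\ K^{U-|D|\hbar}_{C|J}R_{DJ|X}R_{L|D}\big]_Y\Big]_B\,.
\end{equation}
The symbols $R_{A|B}$ and the brackets denote ordered products of $R$-matrices (Section \ref{sec2}), and $K^U$ is an $R$-matrix
analogue of the elliptic domain wall partition function (Section \ref{sec3}). The two groups of variables are $X$ and $B\cup Y$.
Their sizes $N_1=n$ and $N_2=m+k$ can be any numbers with $N_1\geq N_2\geq k$. The identity holds for every unitary
skew-symmetric solution of the AYBE, elliptic or not. The theorem of \cite{MZ} is the elliptic case with $N_1=N_2$.

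Theorem \ref{th2} gives the spin version of (\ref{kscalar}) for all $N$ and $M$. We show that every solution of a certain quantum
Knizhnik-Zamolodchikov (qKZ) system is a kernel function for $\mD_1,\dots,\mD_N$, and we write a fundamental solution of this
system as a convergent series. For $M=1$ the system is the one satisfied by the kernel function of Ruijsenaars.

Several ingredients come from earlier work. The higher order AYBE is due to Zotov \cite{Z18}, and our induction removes
one variable from each group, as does the residue calculation in \cite{MZ}. Sums of our brackets are shuffle products similar to
those of Negu\c{t} \cite{Neg}. For $M=1$ the function $K^U$ is a weight function of the type studied in \cite{PRS}, and we do not
claim that the scalar case of (\ref{main}) is new. The qKZ operators go back to \cite{FR}. Their relation to Macdonald and Ruijsenaars
operators is known from \cite{Ch,Kato,ZZ}, and Jackson integral solutions for an elliptic system of this type were
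given in \cite{Tak}. In the trigonometric case a kernel for nonsymmetric Macdonald polynomials was found in \cite{MN}.

\section{Spin operators and R-matrix products}\label{sec2}

\paragraph{$R$-matrices and Yang-Baxter equations.}
To each index $a$ we attach a variable $z_a$ and a copy $V_a$ of $V=\mC^M$. Let $R^u(z)\in\End(V\otimes V)$ be meromorphic in
$(u,z)$. We write $R^u_{ab}$ for $R^u(z_a-z_b)$ acting in $V_a\otimes V_b$, and $R_{ab}=R^\hbar_{ab}$. We assume the AYBE
\cite{FK,Pol}, skew-symmetry and unitarity:
\begin{equation}\label{ax}
R^u_{12}R^v_{23}=R^v_{13}R^{u-v}_{12}+R^{v-u}_{23}R^u_{13}\,,\qquad
R^u_{12}=-R^{-u}_{21}\,,\qquad R_{12}R_{21}=f_{12}\,{\rm Id}\,,
\end{equation}
where $f_{12}=f_{21}$ is a nonzero scalar meromorphic function. In Sections \ref{sec2} and \ref{sec3} all equalities are between
meromorphic functions of $\hbar$ and the $z_a$.

Conditions (\ref{ax}) hold for the elliptic $R$-matrix (\ref{BB}) \cite{Pol,LOZ}, for the trigonometric solutions of
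\cite{Sch,Pol2} and for $\phi(u,z)P_{12}$, where $P_{12}$ is the permutation; see \cite{CM}. Besides (\ref{ax}), Sections \ref{sec2} and
\ref{sec3} use only that operators with no common index commute. They therefore also apply to the graded solution of the AYBE found in \cite{MZ3}.

The first two conditions in (\ref{ax}) give
\begin{equation}\label{pf2}
R^u_{b1}R^v_{b2}=R^v_{12}R^{u+v}_{b1}+R^{u+v}_{b2}R^u_{21}\,.
\end{equation}
The following consequences are known \cite{Z18,LOZ}. Their short proofs are recalled in Appendix B.

\begin{lemma}\label{lemA}
Conditions (\ref{ax}) imply the higher order AYBE
\begin{equation}\label{pf}
R^{u_1}_{b1}\cdots R^{u_r}_{br}=\sum_{s=1}^r R^{u_{s+1}}_{s,s+1}\cdots R^{u_r}_{s,r}\cdot R^{u_1+\dots+u_r}_{bs}\cdot
R^{u_1}_{s,1}\cdots R^{u_{s-1}}_{s,s-1}
\end{equation}
and the quantum Yang-Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.
\end{lemma}

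\paragraph{Ordered products.}
Choose scalar functions $\phi_{ab}$ with $\phi_{ab}\phi_{ba}=f_{ab}$, and put $\bar R_{ab}=R_{ab}/\phi_{ab}$. In the elliptic case
we take $\phi_{ab}=\phi(z_a-z_b)$. In general one may take $\phi_{ab}=f_{ab}$ and $\phi_{ba}=1$ for $a<b$.
Put $\phi(A,B)=\prod_{a\in A,\,b\in B}\phi_{ab}$.

A {\em list} is an ordered set of distinct indices. Juxtaposition of lists means concatenation. A subset of a list carries the induced
order unless stated otherwise. Let $\alpha$ and $\beta$ be two orderings of one set. Transform $\alpha$ into $\beta$ by adjacent
transpositions, and write from left to right a factor $\bar R_{ab}$ for each step $\dots ab\dots\to\dots ba\dots$\,.
Call the product $G(\alpha,\beta)$. It does not depend on the chosen steps, because unitarity, the quantum Yang-Baxter equation and
commutativity for disjoint indices reproduce the Coxeter relations. Hence
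$$
G(\alpha,\beta)G(\beta,\beta')=G(\alpha,\beta')\,,\qquad G(A\alpha B,A\beta B)=G(\alpha,\beta)\,.
$$
For disjoint lists $A$ and $B$ define $R_{A|B}=\phi(A,B)\,G(AB,BA)$. Thus
\begin{equation}\label{conc}
R_{a|b}=R_{ab}\,,\qquad R_{A|BB'}=R_{A|B}R_{A|B'}\,,\qquad R_{AA'|B}=R_{A'|B}R_{A|B}\,.
\end{equation}
We call an operator $\Phi_A$ depending on a list $A$ {\em covariant in $A$} if
$$
\Phi_\alpha\, G(\alpha,\beta)=G(\alpha,\beta)\,\Phi_\beta
$$
for all orderings $\alpha,\beta$ of $A$. Products of covariant operators are covariant. An operator which does not involve the indices
from $A$ is covariant in $A$. The operator $R_{A|B}$ is covariant in $A$, since both sides of the required equality are
$\phi(A,B)\,G(\alpha B,B\beta)$. In the same way it is covariant in $B$.

For lists $A_1,\dots,A_r$ which partition a list $X$, and for any operator $\Phi$, define
\begin{equation}\label{br}
[A_1,\dots,A_r;\Phi]_X=\prod_{s<t}\phi(A_t,A_s)\cdot G(X,A_1\cdots A_r)\ \Phi\ G(A_r\cdots A_1,X)\,.
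\end{equation}
With the induced orders, each pair $a\in A_s$, $b\in A_t$, $s<t$, contributes exactly one factor $R_{ba}$ to (\ref{br}).
So the bracket does not depend on the choice of $\phi_{ab}$. For example, if $X=(1,\dots,n)$ then
\begin{equation}\label{br1}
[X\sm i,i;\Phi]_X=R_{i,i+1}\cdots R_{in}\,\Phi\,R_{i1}\cdots R_{i,i-1}\,,\quad
[i,X\sm i;\Phi]_X=R_{i-1,i}\cdots R_{1i}\,\Phi\,R_{ni}\cdots R_{i+1,i}\,.
\end{equation}
For fixed $A_s$ and $\Phi$ the bracket is covariant in $X$. If $\Phi$ is covariant in $A_s$, the bracket does not depend on the
ordering of $A_s$. We need two more rules.

\begin{lemma}\label{lemB}
If $\Phi_A$ and $\Phi'_A$ are covariant in $A=C\sqcup C'$, then
\begin{equation}\label{nest}
\big[\dots,A,\dots;\ \Phi_A\,[C,C';\Xi]_A\,\Phi'_A\big]_X=\big[\dots,C,C',\dots;\ \Phi_{CC'}\,\Xi\,\Phi'_{C'C}\big]_X\,.
\end{equation}
This includes the case $A=X$, where there is no outer bracket on the left. If $B=D\sqcup C$ and $Y=J\sqcup L$, then
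\begin{equation}\label{split}
[DJ,CL;\Phi]_{BY}=\big[D,C;\ [J,L;\ R_{C|J}\,\Phi\,R_{L|D}]_Y\big]_B\,.
\end{equation}
\end{lemma}
The proof is in Appendix B.

\paragraph{Spin operators.}
Let $X=(1,\dots,N)$, let $p_a$ be the shift $z_a\to z_a-\eta$, and let $p_I=\prod_{a\in I}p_a$. In the present notation the
operators of \cite{MZ1} are
\begin{equation}\label{Dspin}
\mD_k=\sum_{I\subset X,\ |I|=k}\phi(I^c,I)\ G(X,II^c)\ p_I\ G(II^c,X)\,,\qquad I^c=X\sm I\,.
\end{equation}
They coincide with (\ref{Dscalar}) for $M=1$.

\section{Identities with unequal numbers of variables}\label{sec3}

\subsection{Statement}

For disjoint lists of equal length and a parameter $U$ define $K^U_{\emptyset|\emptyset}={\rm Id}$ and
\begin{equation}\label{K}
K^U_{bB|I}=\sum_{i\in I}\big[I\sm i,i;\ K^{U-\hbar}_{B|I\sm i}\,R_{B|i}\,R^U_{bi}\big]_I\,.
\end{equation}
For lists of length $k$ this is a sum of $k!$ products of $R$-matrices. For instance, $K^U_{b|i}=R^U_{bi}$ and
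\begin{equation}\label{K2}
K^U_{ab|12}=R_{12}R^{U-\hbar}_{b2}R_{b1}R^U_{a1}+R^{U-\hbar}_{b1}R_{b2}R^U_{a2}R_{21}\,.
\end{equation}

\begin{theor}\label{th1}
Let $R$ satisfy (\ref{ax}). Let $X$, $Y$, $B$ be disjoint lists of lengths $n\geq0$, $m\geq0$, $k\geq1$ with
$n-m\notin\{0,\dots,k-1\}$, and put $U=(n-m)\hbar$. Then the identity (\ref{main}) holds.
\end{theor}

The condition on $n-m$ ensures that none of the superscripts $U,U-\hbar,\dots,U-(k-1)\hbar$ vanishes.

\begin{corol}\label{cor}
Let $R$ satisfy (\ref{ax}), and let $X$ and $Z$ be disjoint lists of the same length $N$. Then for $k=1,\dots,N$
\begin{equation}\label{equal}
\sum_{I\subset X,\ |I|=k}[X\sm I,I;R_{Z|I}]_X=\sum_{J\subset Z,\ |J|=k}[J,Z\sm J;R_{J|X}]_Z\,.
\end{equation}
\end{corol}

For the elliptic $R$-matrix, $X=(1,\dots,N)$ and $Z=(2N,\dots,N+1)$, formula (\ref{equal}) is the theorem of \cite{MZ}.

The plan of the proof is to show that both sides of (\ref{main}) obey the same recursion in $k$. We expand the right hand side by
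(\ref{pf}) with respect to the first index $b$ of $B$. This plays the role of a partial fraction decomposition in $z_b$. The terms in
which $b$ is paired with an index from $X$ give the recursion, and all other terms cancel.

\subsection{Proof of Theorem \ref{th1} for $k=1$}

Let $b$, $X$, $Z$ be disjoint, with $U=(|X|-|Z|)\hbar\neq0$. Apply (\ref{pf}) to the list $X$ followed by the reversed list $Z$,
with superscripts $\hbar$ on $X$ and $-\hbar$ on $Z$. Replace every $R^{-\hbar}_{ac}$ coming from these superscripts by $-R_{ca}$.
The left hand side and the terms indexed by $X$ acquire the sign $(-1)^{|Z|}$, and the terms indexed by $Z$ acquire the opposite sign.
By (\ref{br1}) the result is
\begin{equation}\label{F1}
R_{b|X}R_{Z|b}=\sum_{i\in X}\big[X\sm i,i;\ R_{Z|i}R^U_{bi}\big]_X-\sum_{w\in Z}\big[w,Z\sm w;\ R^U_{bw}R_{w|X}\big]_Z\,.
\end{equation}
For $Z=Y$ this is (\ref{main}) with $B=(b)$.

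\subsection{Auxiliary lemma}

\begin{lemma}\label{lemK}
For any $U$ the operator $K^U_{B|I}$ is covariant both in $I$ and in $B$. If $|B|=|I|=k$, then $K^{k\hbar}_{B|I}=R_{B|I}$.
\end{lemma}
The proof is in Appendix B. By this lemma, every operator inside the brackets in (\ref{main}) is covariant in each of the lists on
which it depends. We may therefore choose their orderings freely.

\subsection{Proof of Theorem \ref{th1} for $k>1$}

\begin{proof}
Denote the left and right hand sides of (\ref{main}) by $\mF(X,B)$ and $\mG(X,B)$. The list $Y$ is fixed throughout.
Write $B=bB'$. We show that both $\Phi=\mF$ and $\Phi=\mG$ satisfy
\begin{equation}\label{rec}
\Phi(X,B)=\sum_{i\in X}\big[X\sm i,i;\ \Phi(X\sm i,B')\,R_{B'Y|i}\,R^U_{bi}\big]_X\,.
\end{equation}
The triple $(n-1,m,k-1)$ again meets the hypothesis of the theorem, with $U-\hbar$ in place of $U$. So the theorem follows from
(\ref{rec}) by induction in $k$. For $n=0$ the sum in (\ref{rec}) is empty.

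\medskip\noindent{\em The left hand side.}
Substitute (\ref{K}) into $\mF$ and use (\ref{nest}):
$$
\mF(X,B)=\sum\big[A,I,i;\ R_{Y|I}R_{Y|i}\,K^{U-\hbar}_{B'|I}\,R_{B'|i}R^U_{bi}\big]_X\,,
$$
where the sum is over $X=A\sqcup I\sqcup\{i\}$ with $|I|=k-1$. The factor $R_{Y|i}$ commutes with $K^{U-\hbar}_{B'|I}$, and
$R_{Y|i}R_{B'|i}=R_{B'Y|i}$. Merging $A$ and $I$ by (\ref{nest}) gives (\ref{rec}) for $\mF$.

\medskip\noindent{\em The right hand side.}
From now on $D$ and $C$ are subsets of $B'$, and $v=U-|D|\hbar$. We abbreviate
$$
[\,\dots\,\|\,\dots;\Phi]=\big[\,\dots;[\,\dots;\Phi]_Y\big]_{B'}\,,
$$
so the lists before $\|$ partition $B'$ and those after it partition $Y$. Two particular cases of (\ref{split}) are
$$
[bD,C;\Phi]_{bB'}=[D,C;\Phi R_{C|b}]_{B'}\,,\qquad [D,bC;\Phi]_{bB'}=[D,C;R_{b|D}\Phi]_{B'}\,.
$$
Split $\mG(X,B)=\mG'+\mG''$ according to whether $b$ lies in the first or in the second part of $B$. By (\ref{conc}),
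\begin{align}
\mG'&=\sum_{|J|=|C|}\big[D,C\,\|\,J,L;\ K^{v-\hbar}_{C|J}\,R_{DJ|X}\cdot R_{b|X}R_{CL|b}\cdot R_{L|D}\big]\,,\label{G1}\\
\mG''&=\sum_{|J|=|C|+1}\big[D,C\,\|\,J,L;\ R_{b|D}K^{v}_{bC|J}\cdot R_{DJ|X}R_{L|D}\big]\,.\label{G2}
\end{align}
In (\ref{G1}) the list $CL$ has length $m$. Thus (\ref{F1}) applies with $Z=CL$, and with the same $U$ in every term. Using (\ref{split})
for the brackets with subscript $CL$, we get
\begin{align*}
R_{b|X}R_{CL|b}={}&\sum_{i\in X}\big[X\sm i,i;\ R_{CL|i}R^U_{bi}\big]_X
-\sum_{c\in C}\big[c,C\sm c;\ R^U_{bc}R_{c|X}R_{L|c}\big]_C\\
&-\sum_{l\in L}\big[l,L\sm l;\ R_{C|l}R^U_{bl}R_{l|X}\big]_L\,.
\end{align*}
Accordingly $\mG'=\Sigma_1-\Sigma_2-\Sigma_3$. We compute the three sums.

In $\Sigma_1$ move the remaining factors inside the bracket with subscript $X$. By (\ref{nest}), the factor $R_{DJ|X}$ becomes
$R_{DJ|X\sm i}R_{DJ|i}$. Covariance gives
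$$
R_{DJ|i}R_{CL|i}\,R_{L|D}=R_{CLDJ|i}\,R_{L|D}=R_{L|D}\,R_{CDLJ|i}\,.
$$
When $R_{CDLJ|i}$ is moved further to the right through $G(LJ,Y)G(CD,B')$, it becomes $R_{B'Y|i}$. What stays to its left is a term
of $\mG(X\sm i,B')$, because $v-\hbar=(U-\hbar)-|D|\hbar$. Hence $\Sigma_1$ is the right hand side of (\ref{rec}) for $\Phi=\mG$.

In $\Sigma_2$ apply (\ref{nest}) to the list $C$, which is allowed by Lemma \ref{lemK}, and rename $C\sm c$ as $C$.
Since $R^U_{bc}$ commutes with $R_{DJ|X}$, we obtain
\begin{equation}\label{S2}
\Sigma_2=\sum_{|J|=|C|+1}\big[D,c,C\,\|\,J,L;\ K^{v-\hbar}_{cC|J}\,R^U_{bc}\,R_{cDJ|X}\,R_{L|cD}\big]\,.
\end{equation}
In $\Sigma_3$ apply (\ref{nest}) to the list $L$ and rename $L\sm l$ as $L$. The last factor becomes $R_{Ll|D}=R_{l|D}R_{L|D}$.
The factor $R_{DJ|X}$ commutes with $R_{C|l}R^U_{bl}$, and
$R_{DJ|X}R_{l|X}R_{l|D}=R_{lDJ|X}R_{l|D}=R_{l|D}R_{DlJ|X}$. Therefore
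\begin{equation}\label{S3}
\Sigma_3=\sum_{|J|=|C|}\big[D,C\,\|\,J,l,L;\ K^{v-\hbar}_{C|J}\,R_{C|l}R^U_{bl}R_{l|D}\,R_{DlJ|X}\,R_{L|D}\big]\,.
\end{equation}

It remains to check that $\mG''=\Sigma_2+\Sigma_3$. Since $v+|D|\hbar=U$, formula (\ref{pf}) gives
$$
R_{b|D}R^v_{bj}=\sum_{d\in D}\big[D\sm d,d;\ R^v_{dj}R^U_{bd}\big]_D+R^U_{bj}R_{j|D}\,.
$$
Expand $K^v_{bC|J}$ by (\ref{K}), move $R_{b|D}$ next to $R^v_{bj}$, and insert this formula. For each $d$, the sum over $j$
is again of the form (\ref{K}), with $d$ in place of $b$. Thus
\begin{equation}\label{RK}
R_{b|D}K^v_{bC|J}=\sum_{d\in D}\big[D\sm d,d;\ K^v_{dC|J}R^U_{bd}\big]_D+
\sum_{j\in J}\big[J\sm j,j;\ K^{v-\hbar}_{C|J\sm j}R_{C|j}R^U_{bj}R_{j|D}\big]_J\,.
\end{equation}
Substitute (\ref{RK}) into (\ref{G2}) and use (\ref{nest}). The first sum becomes (\ref{S2}) after renaming $d$ as $c$ and $D\sm d$ as $D$;
this renaming turns $v$ into $v-\hbar$. The second sum becomes (\ref{S3}) after renaming $j$ as $l$ and $J\sm j$ as $J$.
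Hence $\mG(X,B)=\Sigma_1$, which is (\ref{rec}).
\end{proof}

\medskip\noindent{\bf Proof of Corollary \ref{cor}.}
Write $Z=BY$ with $|B|=k$, so that $U=k\hbar$. By Lemma \ref{lemK}, on the left of (\ref{main}) we have
$R_{Y|I}K^U_{B|I}=R_{Z|I}$. On the right $U-|D|\hbar=|C|\hbar$, so $K^{U-|D|\hbar}_{C|J}=R_{C|J}$. By (\ref{split}) the summand
equals $[DJ,CL;R_{DJ|X}]_Z$, and $DJ$ runs over all $k$-element subsets of $Z$.\hfill$\scriptstyle\blacksquare$

\subsection{Examples}

\paragraph{Example. $m=0$, $n\geq k$:}
$$
R_{B|X}=\sum_{I\subset X,\ |I|=k}\big[X\sm I,I;\ K^{n\hbar}_{B|I}\big]_X\,.
$$
This extends (\ref{pf}) with equal superscripts from one index $b$ to $k$ indices.

\paragraph{Example. $k=2$, $m=1$, $n\neq1,2$.} With $B=(a,b)$, $Y=(y)$ and $K$ given by (\ref{K2}),
$$
\sum_{|I|=2}\big[X\sm I,I;\ R_{y|I}K^{(n-1)\hbar}_{ab|I}\big]_X=
R_{ab|X}R_{ya}R_{yb}+R^{(n-2)\hbar}_{by}R_{ay|X}R_{ba}+R_{ab}R^{(n-2)\hbar}_{ay}R_{by|X}\,.
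$$
For $n=3$ and $(a,b,y)=(6,5,4)$ this is the example $N=3$, $k=2$ of \cite{MZ}.

\paragraph{Example. Yang's $R$-matrix.} Take $R^u_{12}(z)=u^{-1}+P_{12}/z$ and $\hbar=1$. Send the variables of $B$ and their
differences to infinity. In this limit (\ref{F1}) with $Z=\emptyset$ gives $\sum_i[I\sm i,i;{\rm Id}]_I=|I|$, and then (\ref{K}) gives
$K^v_{C|J}\to\binom{v}{|C|}^{-1}$. Under the hypothesis of Theorem \ref{th1} we obtain
$$
\sum_{|I|=k}[X\sm I,I;R_{Y|I}]_X=\sum_{l=0}^k\binom{n-m}{k-l}\sum_{|J|=l}[J,Y\sm J;R_{J|X}]_Y\,.
$$
These are identities of the kind anticipated in \cite{MZ} for degenerate $R$-matrices.

\section{Kernel identity}\label{sec4}

\subsection{Statement}

In this section $R$ is the elliptic $R$-matrix (\ref{BB}). We fix $\hbar\notin\Gamma=\mZ\oplus\tau\mZ$ and $\eta$ with
${\rm Im}\,\eta>0$. Let $X=(1,\dots,N)$ and $Y=(N+1,\dots,2N)$, with variables $\bz=({\bf x},{\bf y})$. Put
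$V_X=\bigotimes_{i\in X}V_i$, and similarly for $V_Y$. A kernel function will take values in
$$
\mW={\rm Hom}(V_Y,V_X)\cong\End(V^{\otimes N})\,.
$$
The operator (\ref{Dspin}) acts on such functions from the left, in the variables ${\bf x}$. Its counterpart in the variables ${\bf y}$
acts from the right:
\begin{equation}\label{Dstar}
\mD_k^*\Psi=\sum_{J\subset Y,\ |J|=k}\phi(J,J^c)\ p_J^{-1}\big(\Psi\,G(Y,JJ^c)\big)\ G(JJ^c,Y)\,,\qquad J^c=Y\sm J\,.
\end{equation}
For $M=1$ it is $D_k(-{\bf y})$. In general it is the formal transpose of $\mD_k$ with respect to the usual scalar weight
$\mu({\bf y})$, which satisfies $\mu\,\phi(J^c,J)=p_J(\mu\,\phi(J,J^c))$.

For $\Xi=\sum F\otimes H\in\End(V_X)\otimes\End(V_Y)$ define $\Xi^\circ\in\End(\mW)$ by $\Xi^\circ\Psi=\sum F\Psi H$.
For $i,i'\in X$ and $j,j'\in Y$ put
\begin{equation}\label{S}
S_{ii'}=\bar R_{ii'}^{\,\circ}\,,\qquad S_{jj'}=\bar R_{jj'}^{\,\circ}\,,\qquad S_{ji}=R_{ij}^\circ\,,\qquad S_{ij}=(R_{ij}^\circ)^{-1}\,.
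\end{equation}
The inverse exists by Lemma \ref{lemP} below. Each $S_{ab}$ depends only on $z_a-z_b$. A bar over a list will denote the reversed list.
Let $W=X\bar Y=(w_1,\dots,w_{2N})$, and for $a=w_r$ define the qKZ operator
\begin{equation}\label{T}
\mT_a=S_{a,w_{r+1}}\cdots S_{a,w_{2N}}\ p_a\ S_{a,w_1}\cdots S_{a,w_{r-1}}\,.
\end{equation}
These operators commute (Lemma \ref{lemT}). For $\bq\in\mZ^{2N}$ define the $\End(\mW)$-valued function ${\mathcal C}_\bq$ by
$$
\prod_a\mT_a^{q_a}={\mathcal C}_\bq(\bz)\prod_a p_a^{q_a}\,.
$$
Let $\kappa_{ii'}=\kappa_{jj'}=\hbar$, $\kappa_{ji}=0$ and $\kappa_{ij}=M\hbar$, with indices as in (\ref{S}). Using the entire
function $\gamma$ from (\ref{gam}), set
$$
E(\bz)=\prod_{a\neq b}\gamma(z_a-z_b+\kappa_{ab})\,,\qquad E'(\bz)=\prod_{a\neq b}\gamma(\tau-z_a+z_b-\kappa_{ab})\,.
$$
Finally, fix a point $\bz^0$ with $E(\bz^0)E'(\bz^0)\neq0$, and for $s>0$ put
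$g(\bz)=\exp\big(-s\sum_a(z_a-z_a^0)^4/\eta^4\big)$.

\begin{theor}\label{th2}
{\rm(i)} Every meromorphic $\mW$-valued solution of the system
\begin{equation}\label{qKZ}
\mT_a\Psi=\Psi\,,\qquad a=1,\dots,2N\,,
\end{equation}
satisfies the kernel identities
\begin{equation}\label{kernel}
\mD_k\Psi=\mD_k^*\Psi\,,\qquad k=1,\dots,N\,.
\end{equation}
{\rm(ii)} After multiplication by $E'$, the series
\begin{equation}\label{series}
\mK(\bz)=\sum_{\bq\in\mZ^{2N}}{\mathcal C}_\bq(\bz)\,E(\bz-\eta\bq)\,g(\bz-\eta\bq)
\end{equation}
converges locally uniformly to an entire function. For all sufficiently large $s$ we have $\det\mK\not\equiv0$. The meromorphic
solutions of (\ref{qKZ}) are then exactly the functions $\Psi=\mK\xi$, where $\xi$ is $\mW$-valued, meromorphic and $\eta$-periodic in
each variable. In particular, constant $\xi$ give $M^{2N}$ linearly independent kernel functions.

\noindent{\rm(iii)} The system (\ref{qKZ}) also has $M^{2N}$ meromorphic solutions which are $M$-periodic in each variable and
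form a basis of $\mW$ at a generic point.
\end{theor}

Parts (ii) and (iii) do not follow from commutativity of the $\mT_a$ alone, since a compatible difference system with elliptic
coefficients need not have a fundamental meromorphic solution \cite{Et}. The property which makes them true here is that a
simultaneous shift of $z_a$ and $z_b$ produces no factor $S_{ab}$ or $S_{ba}$.

\subsection{Auxiliary lemmas}

The three lemmas below are proved in Appendix B. The function $\theta$ is defined in (\ref{gam}).

\begin{lemma}\label{lemP}
The operator $R^\circ_{ij}$ is invertible as a meromorphic function. For all $a\neq b$ the function
$\theta(u+\kappa_{ab})S_{ab}$ of $u=z_a-z_b$ is entire, and its norm is at most $\exp(c(1+|u|^2))$ for some constant $c$.
\end{lemma}

\begin{lemma}\label{lemT}
The operators $S_{ab}$ satisfy unitarity and the quantum Yang-Baxter equation, and commute for disjoint indices. They therefore
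define products $\sS(\alpha,\beta)$ in the same way as the $\bar R_{ab}$ define $G(\alpha,\beta)$. For orderings $\alpha$ of $X$
and $\beta$ of $Y$, and for lists $I\subset X$, $J\subset Y$,
\begin{equation}\label{SG}
\sS(\alpha,X)\Psi=G(\alpha,X)\Psi\,,\qquad \sS(\bar\beta,\bar Y)\Psi=\Psi\,G(Y,\beta)\,,\qquad \sS(\bar JI,I\bar J)=R^\circ_{I|J}\,.
\end{equation}
The operators $\mT_a$ commute. For $A\subset W$, with any orderings of $A$ and of $A^c=W\sm A$,
\begin{equation}\label{TA}
\mT_A:=\prod_{a\in A}\mT_a=\sS(W,A^cA)\ p_A\ \sS(AA^c,W)\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemH}
The functions $H_\bq(\bz)=E'(\bz)\,{\mathcal C}_\bq(\bz)\,E(\bz-\eta\bq)$ are entire. On each compact set
$\|H_\bq\|\leq\exp(c(1+|\bq|^3))$, with $c$ independent of $\bq$.
\end{lemma}

\subsection{Proof of Theorem \ref{th2}}

\begin{proof}
(i) Let $\Psi$ solve (\ref{qKZ}), and write $\Psi_\alpha=\sS(\alpha,W)\Psi$ for orderings $\alpha$ of $W$. By (\ref{TA}),
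$p_A\Psi_{AA^c}=\Psi_{A^cA}$ for every $A\subset W$. First take $A=I\subset X$, with complement $I^c\bar Y$. Then take $A=\bar J$
for $J\subset Y$, with complement $X\overline{J^c}$. By (\ref{SG}) the two resulting equations are
\begin{align*}
p_I\big(G(II^c,X)\Psi\big)&=R^\circ_{I|Y}\big(G(I^cI,X)\Psi\big)\,,\\
p_J^{-1}\big(\Psi\,G(Y,JJ^c)\big)&=R^\circ_{X|J}\big(\Psi\,G(Y,J^cJ)\big)\,.
\end{align*}
Substitute them into (\ref{Dspin}) and (\ref{Dstar}). If $F_1,F_2$ act in $V_X$ and $H_1,H_2$ act in $V_Y$, then
$(F_1H_1\,\Xi\,F_2H_2)^\circ\Psi=F_1\,\Xi^\circ(F_2\Psi H_1)\,H_2$. Hence
$$
\mD_k\Psi=\Big(\sum_{|I|=k}[I,I^c;R_{I|Y}]_X\Big)^{\!\circ}\Psi\,,\qquad
\mD_k^*\Psi=\Big(\sum_{|J|=k}[J^c,J;R_{X|J}]_Y\Big)^{\!\circ}\Psi\,.
$$
The two sums are equal by (\ref{equal}), applied to the lists $(Y,X)$ in place of $(X,Z)$. Both sides of (\ref{equal}) are regular at
$\hbar\notin\Gamma$, so it holds for our fixed $\hbar$.

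(ii) We have $E'\mK=\sum_\bq H_\bq(\bz)\,g(\bz-\eta\bq)$. On a compact set
$$
|g(\bz-\eta\bq)|\leq\exp\Big(-s\sum_a q_a^4+c'(1+|\bq|^3)\Big)\,.
$$
Together with Lemma \ref{lemH} this gives absolute and locally uniform convergence. The series (\ref{series}) is the Poincar\'e series
$\sum_\bq\prod_a\mT_a^{q_a}(Eg\,{\rm Id})$. The operator $\mT_a$ only shifts the summation index, so $\mT_a\mK=\mK$.

At the point $\bz^0$, dominated convergence gives
$$
(E'\mK)(\bz^0)=\sum_\bq H_\bq(\bz^0)\,e^{-s\sum_a q_a^4}\ \longrightarrow\ E'(\bz^0)E(\bz^0)\,{\rm Id}\qquad\hbox{as }s\to\infty\,.
$$
Thus $\det\mK\not\equiv0$ for large $s$. Any meromorphic $\Psi$ can then be written as $\mK\xi$ with $\xi$ meromorphic.
Since $\mT_a(\mK\xi)=\mK\,p_a\xi$, the system (\ref{qKZ}) is equivalent to $p_a\xi=\xi$ for all $a$.

(iii) We use an algebro-geometric argument in the spirit of the one given in \cite{Et} for rational coefficients.
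By (\ref{qp}), the functions $S_{ab}$, $E$ and $E'$ are defined on $(\mC/M\mZ)^{2N}$. Let $\mO$ be the sheaf of holomorphic functions
on this manifold, and consider the sheaf
$$
{\mathcal L}=\sum_\bq\ \prod_a\mT_a^{q_a}\,(E\,\mO\otimes\mW)=\frac1{E'}\sum_\bq H_\bq\,(\mO\otimes\mW)\,.
$$
By Lemma \ref{lemH} it is a sum of coherent subsheaves of the coherent sheaf $(1/E')\,\mO\otimes\mW$. An increasing chain of coherent
subsheaves of a coherent analytic sheaf is locally stationary \cite[Chapter 5, \S6]{GR}, so ${\mathcal L}$ is coherent. It contains
$E\,\mO\otimes\mW$, so its rank is $M^{2N}$.

The operators $\mT_a^{\pm1}$ preserve ${\mathcal L}$. They lift to ${\mathcal L}$ the action of $\mZ^{2N}$ by $\eta$-shifts, which is free
and properly discontinuous. Hence ${\mathcal L}$ descends to a coherent sheaf of rank $M^{2N}$ on the projective variety
$(\mC/(M\mZ\oplus\eta\mZ))^{2N}$. A coherent analytic sheaf on a projective variety is algebraic \cite{Serre}. It therefore has $M^{2N}$
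rational sections forming a basis at the generic point. Their pullbacks are the required solutions.
\end{proof}

\medskip

For $M=1$ the system (\ref{qKZ}) reads $p_i\Psi=\prod_{j\in Y}\phi(z_i-z_j)\Psi$ and $p_j^{-1}\Psi=\prod_{i\in X}\phi(z_i-z_j)\Psi$.
Its solutions are $\eta$-periodic multiples of $\prod_{i,j}\psi(z_i-z_j)$, where $\psi(u-\eta)=\phi(u)\psi(u)$. One can take for $\psi$ an
exponential times a ratio of two elliptic gamma functions, which gives the kernel function of \cite{Ruij2006}.

Let us state what Theorem \ref{th2} does not give. The series (\ref{series}) is not a product formula, and it depends on $s$ and
$\bz^0$; a different choice multiplies $\mK$ on the right by an $\eta$-periodic matrix. Formally, (\ref{kernel}) says that the integral
operator $F\mapsto\int\Psi({\bf x},{\bf y})F({\bf y})\mu({\bf y})\,d{\bf y}$ commutes with all $\mD_k$. We do not study the
contours or the convergence of such integrals.

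\section{Appendix A: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}

\paragraph{Elliptic functions.}
Let ${\rm Im}\,\tau>0$, and let $\vartheta$ be the odd Jacobi theta function with simple zeros on $\Gamma=\mZ\oplus\tau\mZ$.
The Kronecker function is
\begin{equation}\label{Kron}
\phi(z,u)=\frac{\vartheta'(0)\vartheta(z+u)}{\vartheta(z)\vartheta(u)}\,,\qquad
\phi(z+1,u)=\phi(z,u)\,,\qquad \phi(z+\tau,u)=e^{-2\pi\imath u}\phi(z,u)\,.
\end{equation}
It has residue $1$ at $z=0$. For ${\rm Im}\,\eta>0$ put
\begin{equation}\label{gam}
\gamma(u)=\prod_{r,r'\geq0}\big(1-e^{2\pi\imath(u+r\tau+r'\eta)}\big)\,,\qquad
\theta(u)=\prod_{r\geq0}\big(1-e^{2\pi\imath(u+r\tau)}\big)\big(1-e^{2\pi\imath((r+1)\tau-u)}\big)\,.
\end{equation}
Both functions are entire and $1$-periodic, and $\gamma$ is bounded on every half-plane ${\rm Im}\,u\geq-c$. The function $\theta$ has simple
zeros on $\Gamma$, and $\theta(u+\tau)=-e^{-2\pi\imath u}\theta(u)$. The elliptic gamma function is $\gamma(\tau+\eta-u)/\gamma(u)$.
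From $\gamma(u)\gamma(\tau-u)=\theta(u)\gamma(u+\eta)\gamma(\tau-u+\eta)$ we get, for $\nu\geq0$,
\begin{equation}\label{tel}
\gamma(\tau-u)\,\gamma(u-\nu\eta)=\gamma(u+\eta)\,\gamma\big(\tau-u+(\nu+1)\eta\big)\prod_{r=0}^{\nu}\theta(u-r\eta)\,.
\end{equation}

\paragraph{$R$-matrix.}
Let $Q$ and $\Lambda$ be the $M\times M$ clock and shift matrices, with $Q^M=\Lambda^M=1$ and $\Lambda Q=e^{2\pi\imath/M}Q\Lambda$.
The matrices $T_\alpha=Q^{\alpha_1}\Lambda^{\alpha_2}$, $\alpha\in\mZ_M^2$, form a basis of $\End(V)$. In the normalization of \cite{MZ} the
Baxter-Belavin $R$-matrix is
\begin{equation}\label{BB}
R^\hbar_{12}(z)=\frac1M\sum_{\alpha\in\mZ_M^2}e^{2\pi\imath\alpha_2z/M}\,
\phi\Big(z,\frac{\hbar+\alpha_1+\alpha_2\tau}{M}\Big)\,T_\alpha\otimes T_\alpha^{-1}\,.
\end{equation}
It satisfies (\ref{ax}) with $f_{12}=\phi(\hbar,z)\phi(\hbar,-z)$. For $\hbar\notin\Gamma$ its only poles in $z$ are simple poles on $\Gamma$,
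and the residue at $z=0$ is $P_{12}$. Moreover,
\begin{equation}\label{qp}
R^\hbar_{12}(z+1)=Q_1^{-1}R^\hbar_{12}(z)Q_1\,,\qquad
R^\hbar_{12}(z+\tau)=e^{-2\pi\imath\hbar/M}\Lambda_1^{-1}R^\hbar_{12}(z)\Lambda_1\,.
\end{equation}

\section{Appendix B: proofs of the lemmas}
\renewcommand{\theequation}{B.\arabic{equation}}

\subsection*{Proof of Lemma \ref{lemA}}
\begin{proof}
Formula (\ref{pf}) is trivial for $r=1$. Multiply it on the right by $R^v_{b,r+1}$, and put $u=u_1+\dots+u_r$. In the $s$-th term move the
new factor next to $R^u_{bs}$ and use (\ref{pf2}):
$$
R^u_{bs}R^v_{b,r+1}=R^v_{s,r+1}R^{u+v}_{bs}+R^{u+v}_{b,r+1}R^u_{r+1,s}\,.
$$
The first summands give the terms $s\leq r$ of the formula for $r+1$. In the second summands move $R^{u+v}_{b,r+1}$ to the left.
By (\ref{pf}) with $r+1$ in place of $b$, they add up to $R^{u+v}_{b,r+1}R^{u_1}_{r+1,1}\cdots R^{u_r}_{r+1,r}$, which is the last term.
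This proves (\ref{pf}) for independent $u_s$. It specializes to any values for which its factors are defined.

Next, (\ref{pf2}) gives $R_{12}R_{13}=R_{23}R^{2\hbar}_{12}+R^{2\hbar}_{13}R_{32}$ and
$R_{13}R_{12}=R_{32}R^{2\hbar}_{13}+R^{2\hbar}_{12}R_{23}$. So both sides of the quantum Yang-Baxter equation are equal to
$R_{23}R^{2\hbar}_{12}R_{23}+f_{23}R^{2\hbar}_{13}$.
\end{proof}

\subsection*{Proof of Lemma \ref{lemB}}
\begin{proof}
By covariance,
$$
\Phi_A\,[C,C';\Xi]_A\,\Phi'_A=\phi(C',C)\,G(A,CC')\ \Phi_{CC'}\,\Xi\,\Phi'_{C'C}\ G(C'C,A)\,.
$$
Composing the two factors $G$ with those of the outer bracket gives (\ref{nest}). Formula (\ref{split}) follows from
\begin{gather*}
G(BY,DJCL)=G(B,DC)\,G(Y,JL)\,G(CJ,JC)\,,\\
G(CLDJ,BY)=G(LD,DL)\,G(LJ,Y)\,G(CD,B)
\end{gather*}
and $\phi(CL,DJ)=\phi(C,D)\phi(L,J)\phi(C,J)\phi(L,D)$.
\end{proof}

\subsection*{Proof of Lemma \ref{lemK}}
\begin{proof}
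We use induction on the length of the lists. The operator inside the bracket in (\ref{K}) is covariant in $I\sm i$. So the bracket does
not depend on the ordering of $I\sm i$, and it is covariant in $I$.

For $|I|=k=|B|+1$, formulas (\ref{F1}) with $Z=\emptyset$ and (\ref{nest}) give
$$
R_{bB|I}=R_{B|I}R_{b|I}=\sum_{i\in I}\big[I\sm i,i;\ R_{B|I\sm i}R_{B|i}R^{k\hbar}_{bi}\big]_I\,.
$$
This is the recursion (\ref{K}) for $U=k\hbar$, so the last claim of the lemma follows.

It remains to prove covariance in the first list. For permutations fixing its first entry, this follows from (\ref{K}) and the induction
hypothesis. Consider the transposition of the first two entries. Applying (\ref{K}) twice and using (\ref{nest}), we get
$$
K^U_{abB|I}=\sum_{A\subset I,\ |A|=2}\big[I\sm A,A;\ K^{U-2\hbar}_{B|I\sm A}\,R_{B|A}\,K^U_{ab|A}\big]_I\,.
$$
The indices $a,b$ occur only in the last factor, so it suffices to treat (\ref{K2}). Put
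\begin{align*}
\tilde K&=R_{ab}R^{U-\hbar}_{a1}R_{b1}R^U_{b2}+R^{U-\hbar}_{b1}R_{a1}R^U_{a2}R_{ba}\\
&=\big[b,a;\ R^{U-\hbar}_{a1}R_{b1}R^U_{b2}\big]_{ab}+\big[a,b;\ R^{U-\hbar}_{b1}R_{a1}R^U_{a2}\big]_{ab}\,.
\end{align*}
The second line shows that $\tilde K$ is covariant in the list $ab$. We claim that $\tilde K=K^U_{ab|12}$. Formula (\ref{pf}) and
skew-symmetry give
\begin{align}
R_{ab}R^{U-\hbar}_{a1}&=R^{U-\hbar}_{b1}R^U_{ab}+R^U_{a1}R_{1b}\,,\label{b1}\\
R_{a1}R^U_{a2}R_{ba}&=R^U_{12}R_{b1}R^U_{a1}+R_{b2}R^U_{a2}R_{21}-R^U_{ab}R_{b1}R^U_{b2}\,,\label{b2}\\
R_{12}R^{U-\hbar}_{b2}&=R^{U-\hbar}_{b1}R^U_{12}+R^U_{b2}R_{1b}\,.\label{b3}
\end{align}
Substitute (\ref{b1}) and (\ref{b2}) into $\tilde K$. The two terms containing $R^U_{ab}$ cancel. Since $R_{1b}R_{b1}$ is a scalar, we have
$R^U_{a1}R_{1b}R_{b1}R^U_{b2}=R^U_{b2}R_{1b}R_{b1}R^U_{a1}$. Thus
$$
\tilde K=\big(R^U_{b2}R_{1b}+R^{U-\hbar}_{b1}R^U_{12}\big)R_{b1}R^U_{a1}+R^{U-\hbar}_{b1}R_{b2}R^U_{a2}R_{21}\,.
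$$
By (\ref{b3}) this is (\ref{K2}).
\end{proof}

\subsection*{Proof of Lemma \ref{lemP}}
\begin{proof}
The operator $R^\circ_{ij}$ acts only on the tensor factor ${\rm Hom}(V_j,V_i)\cong\End(V)$ of $\mW$. By (\ref{BB}) it is a linear combination
of conjugations by the $T_\alpha$. So each $T_\beta$ is an eigenvector. Denote the eigenvalue by $\lambda_\beta(u)$, where $u=z_i-z_j$.
From (\ref{qp}),
$$
\lambda_\beta(u+1)=\lambda_{\beta+(1,0)}(u)\,,\qquad \lambda_\beta(u+\tau)=e^{-2\pi\imath\hbar/M}\lambda_{\beta+(0,1)}(u)\,.
$$
The residue of $R_{ij}^\circ$ at $u=0$ is the map $\Psi\mapsto{\rm tr}(\Psi)\cdot1$. Hence $\lambda_0$ has residue $M$ at $u=0$, and the other
$\lambda_\beta$ are regular there. It follows that $\lambda_0$ has poles only on $M\Gamma$, is $M$-periodic, and is multiplied by
$e^{-2\pi\imath\hbar}$ under $u\to u+M\tau$. The difference $\lambda_0(u)-\phi(u/M,\hbar)$ is then entire with the same multipliers.
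Its Fourier coefficients vanish because $\hbar\notin\Gamma$. So $\lambda_0(u)=\phi(u/M,\hbar)$.

Each $\lambda_\beta$ is a constant multiple of a $\Gamma$-translate of $\lambda_0$. Therefore $R^\circ_{ij}$ is invertible, and $S_{ij}$ has only
simple poles, lying on $-M\hbar+\Gamma$. The operator $S_{ji}$ has only simple poles, lying on $\Gamma$. The matrix $\bar R(u)=R(u)/\phi(\hbar,u)$
has at most simple poles, lying on $-\hbar+\Gamma$.

Thus $F(u)=\theta(u+\kappa_{ab})S_{ab}$ is entire in all cases. By (\ref{qp}), $F(u+M)=F(u)$ and
$F(u+M\tau)={\rm const}\cdot e^{-2\pi\imath Mu}F(u)$. Iterating these relations gives the bound.
\end{proof}

\subsection*{Proof of Lemma \ref{lemT}}
\begin{proof}
We have $(\Xi_1\Xi_2)^\circ=\Xi_1^\circ\Xi_2^\circ$ if $\Xi_1$ and $\Xi_2$ have no common index in $Y$, and
$(\Xi_1\Xi_2)^\circ=\Xi_2^\circ\Xi_1^\circ$ if they have no common index in $X$. This gives $S_{ab}S_{ba}={\rm Id}$, commutativity for
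disjoint indices, and the Yang-Baxter equation for triples inside $X$ or inside $Y$. For mixed triples,
\begin{align*}
S_{ji}S_{ji'}S_{ii'}&=(R_{i'j}R_{ij}\bar R_{ii'})^\circ=(\bar R_{ii'}R_{ij}R_{i'j})^\circ=S_{ii'}S_{ji'}S_{ji}\,,\\
S_{jj'}S_{ji}S_{j'i}&=(R_{ij}R_{ij'}\bar R_{jj'})^\circ=(\bar R_{jj'}R_{ij'}R_{ij})^\circ=S_{j'i}S_{ji}S_{jj'}\,.
\end{align*}
By unitarity, the equation for one ordering of a triple implies it for all six.

The first formula in (\ref{SG}) is immediate. For the second, take a sequence of transpositions from $Y$ to $\beta$, run it backwards,
and reverse all lists. This gives a sequence from $\bar\beta$ to $\bar Y$ with the same factors in the opposite order. For the third, let
$I=(i_1,\dots,i_r)$ and $J=(j_1,\dots,j_t)$. By (\ref{conc}), $R^\circ_{I|J}=R^\circ_{I|j_1}\cdots R^\circ_{I|j_t}$, and
$R^\circ_{I|j}=S_{ji_1}\cdots S_{ji_r}=\sS(jI,Ij)$.

Denote the right hand side of (\ref{TA}) by $\mT'_A$. It does not depend on the orderings of $A$ and $A^c$, since $p_A$ commutes with
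$S_{ab}$ when $a$ and $b$ both lie in $A$ or both lie in $A^c$. For $A=\{a\}$ it is (\ref{T}). If $W=A\sqcup A'\sqcup C$, then
$$
\mT'_A\mT'_{A'}=\sS(W,CA'A)\,p_A\,\sS(ACA',W)\cdot\sS(W,ACA')\,p_{A'}\,\sS(A'AC,W)=\mT'_{A\cup A'}\,.
$$
This proves both the commutativity and (\ref{TA}).
\end{proof}

\subsection*{Proof of Lemma \ref{lemH}}
\begin{proof}
Let $q_-$ and $q_+$ be the smallest and the largest of the $q_a$, and put $A_r=\{a:\ q_a\geq r\}$. Since $\mT_W=p_W$,
$$
\prod_a\mT_a^{q_a}=p_W^{\,q_-}\prod_{q_-<r\leq q_+}\mT_{A_r}\,.
$$
Use (\ref{TA}) with the induced orders. Then $\mT_A$ contains exactly one factor $S_{ab}$ for each $a\in A$, $b\notin A$, and no other factors.
This factor stands to the left of $p_A$ if $a$ precedes $b$ in $W$, and to the right otherwise.

Now move all shifts to the right. We find that ${\mathcal C}_\bq$ is a product of the following factors in some order. For each ordered pair
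$(a,b)$ with $\nu=q_a-q_b>0$ there are $\nu$ factors $S_{ab}$, taken at the points $z_a-z_b-r\eta$, where $r$ runs either over
$0,\dots,\nu-1$ or over $1,\dots,\nu$.

The ordered pair $(a,b)$ contributes $\gamma(\tau-u)\gamma(u-\nu\eta)$ to $E'(\bz)E(\bz-\eta\bq)$, where $u=z_a-z_b+\kappa_{ab}$ and
$\nu=q_a-q_b$. For $\nu\leq0$ this function is bounded on a compact set, uniformly in $\nu$. For $\nu>0$ apply (\ref{tel}). The two factors
$\gamma$ on its right hand side are again uniformly bounded. By Lemma \ref{lemP}, the factors $\theta(u-r\eta)$ remove the poles of the
corresponding $S_{ab}$, and one factor $\theta$ is left over.

Thus $H_\bq$ is a product of $O(1+|\bq|)$ entire factors. On a compact set each of them has norm at most $\exp(c(1+|\bq|^2))$.
The bound follows.
\end{proof}

\end{document}
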